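\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\gentime}{gentime}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\height}{ht}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
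\newcommand{\fa}{\mathfrak{a}}

\title[The Rouquier dimension for a relative curve]{The Rouquier dimension of the category of perfect complexes on a regular relative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a regular scheme that is projective over a regular ring, with fibres of dimension at most one. We prove that the Rouquier dimension of $\Perf(X)$ equals the Krull dimension of $X$. This was known for affine $X$, by Letz, and for smooth curves over a field, by Orlov. Fibres of dimension at most $c$ give the upper bound $\dim(X)+c-1$, which lowers Rouquier's bound for a smooth projective $d$-fold from $2d$ to $2d-1$. The method also proves Orlov's conjecture for the blow-up of projective space in any finite set of points. Finally, we replace depth by Krull dimension in Letz's lower bound.
\end{abstract}

\maketitle

\section*{Introduction}

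Orlov conjectured that the Rouquier dimension of $\Perf(X)$ is $\dim(X)$ for every smooth quasi-projective scheme $X$, and he proved this for curves \cite{Orl09}. Further known cases include quasi-affine schemes \cite{Ola21}, toric varieties \cite{FH23,HHL24}, and certain varieties with a tilting bundle \cite{Rou08,BF12}. Letz \cite{Let25} established the equality $\Rdim(\Perf(A))=\dim(A)$ for every commutative noetherian regular ring $A$. We extend it from regular rings to regular relative curves over them.

\begin{introthm}\label{thm:A}
Let $A$ be a commutative noetherian regular ring and $X$ a regular scheme projective over $A$. If all fibres of $X\to\Spec(A)$ have dimension at most one, then
\[
\Rdim(\Perf(X))=\dim(X)\,.
\]
\end{introthm}

The case $X=\Spec(A)$ is Letz's theorem, and the case of a field is Orlov's. The morphism need not be flat or surjective, so $A$ may also be any quotient of a regular ring. Thus the theorem covers arithmetic surfaces, projective families of curves with regular total space over affine varieties of any dimension, resolutions of affine surfaces, and small projective resolutions of affine threefolds. It also gives Orlov's conjecture for every smooth surface with a non-constant regular function; see Corollary~\ref{cor:surface}. For a smooth family of curves, the general upper bound in \cite{LP26} is $3\dim(A)+2$.

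Theorem~\ref{thm:A} is the case $c=1$ of the following estimate.

\begin{introthm}\label{thm:B}
Let $X$ be a regular scheme projective over a regular ring, with fibres of dimension at most $c$, where $c\geq1$. Then
\[
\dim(X)\leq\Rdim(\Perf(X))\leq\dim(X)+c-1\,.
\]
In particular, a smooth projective variety of dimension $d\geq1$ has Rouquier dimension at most $2d-1$.
\end{introthm}

The best general bound we know of for such varieties was $2d$; see \cite[Proposition~7.9]{Rou08}. We do not prove Orlov's conjecture in full: for a projective surface, Theorem~\ref{thm:B} leaves the values $2$ and $3$. However, a version with a relative tilting object gives the exact value for new projective varieties in every dimension at least two.

\begin{introthm}\label{thm:C}
Let $X$ be the blow-up of $\BP^n$, $n\geq2$, in any finite set of closed points, over an algebraically closed field. Then $\Rdim(\Perf(X))=n$.
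\end{introthm}

Pirozhkov \cite{Pir19} had shown this for three points, and for nine points when $n=2$.

The new content of these theorems is the upper bound. We filter a perfect complex by a chain of t-structures, and resolve all steps of the filtration at once by finitely many twists of one object. This builds on three earlier ideas: Orlov's splitting of a sheaf on a curve into a positive and a negative part \cite{Orl09}, Olander's use of a filtration to show that a composition of ghost maps vanishes \cite{Ola21}, and Ballard and Favero's vanishing condition on the anticanonical twist of a tilting object \cite{BF12}.

The lower bound follows from \cite{Let25} by localization; for lower bounds on schemes see also \cite{Ola23}. We deduce it from a stronger statement, Theorem~\ref{thm:lower}, in which the depth in Letz's bound for linear triangulated categories becomes a Krull dimension. This includes Mifune's recent inequality $\dim(A)\leq\Rdim(\sD^b(\operatorname{mod}A))$ for all commutative noetherian rings \cite{Mif26}, and it avoids the big Cohen--Macaulay algebras used there.

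\section{Rouquier dimension}

Let $\sT$ be a triangulated category with suspension $\Sigma$.

\subsection{Level and generation time}

For $G\in\sT$, let $\thick^n(G)$ consist of the summands of $n$-fold extensions of finite sums of shifts of $G$. The least $n$ with $E\in\thick^n(G)$ is denoted $\level^G(E)$. Following \cite{Rou08}, set
\[
\gentime(G)=\sup_{E\in\sT}\level^G(E)-1\qquad\text{and}\qquad\Rdim(\sT)=\inf_{G\in\sT}\gentime(G)\,.
\]
If $\sT\to\sT'$ is an essentially surjective exact functor, then $\Rdim(\sT')\leq\Rdim(\sT)$.

\subsection{Coghost maps}\label{sec:coghost}

A morphism $f$ is \emph{$G$-coghost} if $\Hom(f,\Sigma^iG)=0$ for all $i$. If $E$ is the target of a non-zero composition of $t$ such maps, then $\level^G(E)>t$; see \cite[Lemma~4.11]{Rou08}.

\subsection{Coproducts and aisles}\label{sec:aisle}

Suppose that $\sT$ has coproducts. Let $G$ and $E$ be compact. If $E$ is a summand of an $n$-fold extension of arbitrary coproducts of shifts of summands of $G$, then $E\in\thick^n(G)$; see \cite[Proposition~2.2.4]{BV03}.

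The \emph{aisle generated by} a set of compact objects is the smallest subcategory $\sV$ that contains them and is closed under $\Sigma$, coproducts and extensions. Set $\sV^\perp=\{Z\mid\Hom(\sV,Z)=0\}$. By \cite[Theorem~A.1]{AJS03}, every $E\in\sT$ sits in an exact triangle $V\to E\to Z\to\Sigma V$ with $V\in\sV$ and $Z\in\sV^\perp$. Moreover, $\sV$ is the left orthogonal of $\sV^\perp$.

\section{Support and Rouquier dimension}

Let $R$ be a graded-commutative ring; elements, primes and localizations are taken to be homogeneous. For a graded $R$-module $H$, let $\dim_R(H)$ be the supremum of the lengths of chains of primes $\fp$ with $H_\fp\neq0$. A triangulated category is \emph{$R$-linear} if the groups $\Hom^*(M,N)=\bigoplus_i\Hom(M,\Sigma^iN)$ are graded $R$-modules and composition is bilinear.

\begin{theorem}\label{thm:lower}
Let $\sT$ be an $R$-linear triangulated category. Let $M\in\sT$ be such that $\Hom^*(M,N)$ is a noetherian $R$-module for every $N\in\sT$. Then
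\[
\dim_R(\Hom^*(M,M))\leq\Rdim(\sT)\,.
\]
\end{theorem}

The coghost maps in the proof are those of \cite{Let25,Mif26}, where their composition is shown to be non-zero by means of a regular sequence. We use Krull's intersection theorem instead. Compare also the bounds via Koszul objects in \cite{BIKO10}.

\begin{proof}
Fix $G\in\sT$ and primes $\fp_0\subsetneq\dots\subsetneq\fp_t$ in the support of $\Hom^*(M,M)$. We construct objects $M_s$ with $\Hom^*(M_s,G)$ noetherian, and elements $f_s\in\Hom^*(M,M_s)$ that are compositions of $s$ $G$-coghost maps and are non-zero after localizing at $\fp_s$. Then Section~\ref{sec:coghost} gives $\gentime(G)\geq t$.

Start with $M_0=M$ and $f_0=\mathrm{id}$. Given $f_s$ with $s<t$, choose $x\in\fp_{s+1}\setminus\fp_s$, of even degree after squaring. Choose $n$ such that $x^n$ kills all $x$-power torsion in $\Hom^*(M_s,G)$. The element $x^nf_s$ is non-zero at $\fp_s$, hence at $\fp_{s+1}$. By Krull's intersection theorem there is an $m$ with
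\[
x^nf_s\notin x^m\Hom^*(M,M_s)_{\fp_{s+1}}\,.
\]
Let $M_{s+1}$ be the cone of $x^m$ on $M_s$, and $\delta\in\Hom^*(M_s,M_{s+1})$ the canonical map. The module $\Hom^*(M_{s+1},G)$ is noetherian by the long exact sequence. The kernel of $\Hom^*(M,\delta)$ is $x^m\Hom^*(M,M_s)$, so $f_{s+1}=\delta x^nf_s$ is non-zero at $\fp_{s+1}$. For $g\in\Hom^*(M_{s+1},G)$, the element $g\delta$ is killed by $x^m$, hence by $x^n$. So $\delta x^n$ is $G$-coghost.
\end{proof}

For a commutative noetherian ring $A$, the choice $R=M=A$ and $\sT=\sD^b(\operatorname{mod}A)$ gives Mifune's inequality. If $X$ is a regular noetherian scheme, then $\Perf(X)=\sD^b(\operatorname{coh}X)$, and the functors $\Perf(X)\to\Perf(\cO_{X,x})$ are essentially surjective. Therefore
\begin{equation}\label{eq:lower}
\dim(X)\leq\Rdim(\Perf(X))\,.
\end{equation}

\section{Positivity and Rouquier dimension}\label{sec:upper}

Throughout this section, $A$ is a noetherian regular ring and $X\subseteq\BP^w_A$ is a connected regular closed subscheme of finite dimension $d$. The inclusion is a regular immersion, say of codimension $w-e$. Let $\omega$ be the relative dualizing line bundle of $X$ over $A$, that is, the determinant of the normal bundle tensored with $\cO_X(-w-1)$.

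We work in $\sD=\sD(\Qcoh X)$, whose compact objects are the perfect complexes. Injectivity of a quasi-coherent sheaf can be tested on stalks \cite[II.7.17]{Har66}. So $\Qcoh X$ has global dimension at most $d$, and
\begin{equation}\label{eq:gldim}
\Hom(\sD^{\geq s},\sD^{\leq t})=0\qquad\text{for }s>t+d\,.
\end{equation}

Fix a line bundle $L$ generated by $N+1$ global sections, and write $E(m)=E\otimes L^m$. Fix also $T\in\Perf(X)$ and integers $c\geq1$ and $r\geq0$ satisfying the following conditions.
\begin{itemize}
\item[(G)] The objects $T(m)$, $m\in\BZ$, generate $\Perf(X)$ as a thick subcategory.
\item[(V)] For $S=T$ and for $S=T\otimes\omega^{-1}$, one has $\Hom(T,\Sigma^iS(m))=0$ whenever $i>c$, and also whenever $i>0$ and $m\geq r$.
\end{itemize}
The main example is $T=\cO_X$ with $L$ very ample. We set $\rho=N+r$.

\subsection{Positive complexes}

Put $h^i(E)=\Hom(T,\Sigma^iE)$. In the spirit of Castelnuovo--Mumford regularity, define for $a\in\BZ$
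\[
\sR(a)=\{E\in\sD\mid h^i(E(m))=0\text{ for all }i>0\text{ and }m\geq a\}\,.
\]
This subcategory is closed under $\Sigma$, coproducts and extensions, and $\sR(a)\subseteq\sR(a+1)$. For both objects $S$ in (V) and all $a,m\in\BZ$, one has
\begin{equation}\label{eq:cells}
S(m)\in\sR(r-m)\qquad\text{and}\qquad\Sigma^cS(m)\in\sR(a)\,.
\end{equation}
The Koszul complex on the $N+1$ sections of $L$ is exact. Tensoring it with $E(m)$ gives the following.
\begin{itemize}
\item[(K)] If $h^{i+p}(E(m-1-p))=0$ for $1\leq p\leq N$, then the natural map $h^i(E(m-1))^{N+1}\to h^i(E(m))$ is surjective.
\end{itemize}

\begin{lemma}\label{lem:approx}
Let $E\in\sR(a)$ and $Q\in\sR(a+\rho)$. Let $u\colon Q\to E$ be a morphism through which every morphism $T(-a-N)\to E$ factors. Then $\cone(u)\in\Sigma\sR(a+\rho)$. Such a morphism exists with $Q$ a coproduct of copies of $T(-a-N)$.
\end{lemma}
\begin{proof}
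By assumption, $h^0(u(a+N))$ is surjective. By (K) and induction, $h^0(u(m))$ is surjective for all $m\geq a+N$. Now let $m\geq a+\rho$ and $i\geq0$. Then $h^i(u(m))$ is surjective, as its target vanishes for $i>0$, and $h^{i+1}(Q(m))=0$. Hence $h^i(\cone(u)(m))=0$, which is the first claim. For the second, take one copy of $T(-a-N)$ for each morphism to $E$. The coproduct lies in $\sR(a+\rho)$ by \eqref{eq:cells}.
\end{proof}

\begin{lemma}\label{lem:bounded}
There is a $\kappa\geq0$ such that $\sD^{\leq-\kappa}\subseteq\sR(a)\subseteq\sD^{\leq\kappa}$ for all $a$.
\end{lemma}
\begin{proof}
Twisting by powers of $L$ permutes the $\sR(a)$ and preserves the standard t-structure, so it suffices to treat one value of $a$. The first inclusion holds for large $\kappa$, since $T$ is perfect and $X$ has finite cohomological dimension.

By (G), we can choose $a$ such that the line bundles $\cO_X(-j)$, $0\leq j\leq w$, lie in the thick subcategory generated by the $T(-m)$ with $m\geq a$. So there is a $\kappa$ with $H^i(X,E\otimes\cO_X(j))=0$ for all $E\in\sR(a)$, $i>\kappa$ and $0\leq j\leq w$. The analogue of (K) for $\cO_X$ and $\cO_X(1)$ extends this vanishing to all $j\geq0$. On a standard affine open, the sections of the $i$th cohomology sheaf of $E$ are the colimit of these groups over $j$. Hence $E\in\sD^{\leq\kappa}$.
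\end{proof}

\subsection{Duality}

We write $P^{(I)}$ for a coproduct of copies of $P$ indexed by a set $I$.

\begin{lemma}\label{lem:duality}
Let $P\in\Perf(X)$ and $Z\in\sD$. If $\Hom(\Sigma^jP\otimes\omega^{-1},Z)=0$ for all $j\geq0$, then $\Hom(Z,\Sigma^dP^{(I)})=0$ for every set $I$.
\end{lemma}
\begin{proof}
Let $\fa$ be the kernel of $A\to\Gamma(X,\cO_X)$. Its zero set is the image of $X$. For a prime $\fp\supseteq\fa$ and a closed point $x$ of the fibre over $\fp$, one has
\[
d\geq\dim(\cO_{X,x})=(\height(\fp)+w)-(w-e)=\height(\fp)+e\,.
\]
Let $J$ be the minimal injective resolution of $A^{(I)}$. Since $A$ is regular, $J^i$ is a sum of injective hulls of modules $A/\fp$ with $\height(\fp)=i$. Hence $J'=\Hom_A(A/\fa,J)$ is a complex of injective $A/\fa$-modules in degrees $0,\dots,d-e$.

Consider the complex of $A/\fa$-modules $C=\mathbf{R}\Gamma(X,Z\otimes P^\vee\otimes\omega)$. By assumption, $H^i(C)=0$ for $i\leq0$. The right adjoint of $\mathbf{R}\Gamma\colon\sD\to\sD(A)$ sends $A^{(I)}$ to $\Sigma^e\omega^{(I)}$; this is Grothendieck duality \cite{Har66,Nee96}. Therefore
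\[
\Hom(Z,\Sigma^dP^{(I)})\cong\Hom_{\sD(A)}(C,\Sigma^{d-e}A^{(I)})\cong\Hom_{\sD(A/\fa)}(C,\Sigma^{d-e}J')\,.
\]
The last group vanishes, because $\Sigma^{d-e}J'$ is a bounded complex of injectives in degrees at most zero.
\end{proof}

\subsection{A chain of aisles}

Set $T'=T\otimes\omega^{-1}$ and fix $\kappa$ as in Lemma~\ref{lem:bounded}. We define aisles $\sV_i$ for $i\geq0$ as follows.
\begin{itemize}
\item $\sV_0$ is generated by $T'(m)$ and $\Sigma^\kappa\cO_X(m)$ for all $m\in\BZ$.
\item $\sV_1$ is generated by $T'(m)$ for $m\geq0$, together with the $c$-fold suspensions of the generators of $\sV_0$.
\item $\sV_{i+2}=\Sigma^c\sV_i$.
\end{itemize}
Then $\sV_0\supseteq\sV_1\supseteq\sV_2\supseteq\cdots$. The generators $\Sigma^\kappa\cO_X(m)$ ensure that $\sV_0^\perp\subseteq\sD^{>-\kappa}$. So $\sD^{\leq-\kappa}\subseteq\sV_0$, and all objects of each $\sV_i^\perp$ are bounded below. Checking on generators, with \eqref{eq:cells} and Lemma~\ref{lem:bounded}, we find
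\begin{equation}\label{eq:aisles}
\sV_1\subseteq\sR(r)\qquad\text{and}\qquad\sV_2\subseteq\sR(a)\quad\text{for all }a\,.
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $P\in\sR(a)$. Then $\Hom(Z,\Sigma^dP)=0$ in each of the following cases:
\begin{enumerate}
\item $Z\in\sV_0^\perp$;
\item $Z\in\sV_1^\perp$ and $a\leq-c\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sV$ be $\sV_0$ in the first case and $\sV_1$ in the second. Put $m_j=-a-j\rho-N$. Starting from $P_0=P$, Lemma~\ref{lem:approx} gives exact triangles
\[
\Sigma^jT(m_j)^{(I_j)}\to P_j\to P_{j+1}\to\Sigma^{j+1}T(m_j)^{(I_j)}
\]
with $P_j\in\Sigma^j\sR(a+j\rho)$ for all $j\geq0$.

We claim that $\Sigma^jT'(m_j)\in\sV$. This is clear in the first case. In the second case, $m_j\geq\rho-N\geq0$ for $j<c$, while for $j\geq c$ the object lies in $\Sigma^c\sV_0\subseteq\sV_1$.

By Lemma~\ref{lem:duality} we get $\Hom(Z,\Sigma^{d+j}T(m_j)^{(I_j)})=0$. So all the maps $\Hom(Z,\Sigma^dP_j)\to\Hom(Z,\Sigma^dP_{j+1})$ are injective. Now $Z$ is bounded below, and $P_j\in\sD^{\leq\kappa-j}$ by Lemma~\ref{lem:bounded}. By \eqref{eq:gldim}, these groups vanish for $j\gg0$, and hence for $j=0$.
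\end{proof}

We can now exhibit the generator.

\begin{proposition}\label{prop:upper}
Set $n=d+c$ and $b=(n+c)\rho$. Then
\[
G=\bigoplus_{j=0}^{n-1}\bigl(T(b-j\rho-N)\oplus T(-r-j\rho-N)\bigr)
\]
has generation time at most $d+c-1$ in $\Perf(X)$.
\end{proposition}
\begin{proof}
Let $E\in\Perf(X)$. We have to show that $E\in\thick^n(G)$. After a shift we may assume that $E\in\sD^{\leq-\kappa}\subseteq\sV_0$.

\emph{The filtration.} Set $E_0=E$ and choose exact triangles
\[
E_{i+1}\to E_i\to Z_i\to\Sigma E_{i+1}\qquad\text{with }E_{i+1}\in\sV_{i+1}\text{ and }Z_i\in\sV_{i+1}^\perp\,.
\]
As the aisles decrease, $E_i$ is the truncation of $E$ with respect to $\sV_i$. By \eqref{eq:aisles} and Lemma~\ref{lem:bounded}, one has $\sV_{2k+2}\subseteq\sD^{\leq\kappa-kc}$. Since $E$ is bounded, $E_\ell=0$ for some $\ell$. For $k\geq0$, define
\[
(s_{2k},a_{2k})=((k-1)c,-b)\qquad\text{and}\qquad(s_{2k+1},a_{2k+1})=(kc,r)\,.
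\]
Then \eqref{eq:aisles} gives $E_i\in\Sigma^{s_i}\sR(a_i)$ for all $i$. For $0\leq j<n$, put
\[
C_i^j=\Sigma^{s_i+j}T(-a_i-j\rho-N)\,,
\]
which is a shift of a summand of $G$. If $i'\geq i$, then either $s_{i'}\geq s_i+c$, or $s_{i'}=s_i$ and $a_{i'}\leq a_i$. In both cases \eqref{eq:cells} yields
\begin{equation}\label{eq:nested}
C_{i'}^j\in\Sigma^{s_i+j}\sR(a_i+(j+1)\rho)\qquad\text{for }i'\geq i\,.
\end{equation}

\emph{The resolution.} Let $\widetilde{\sD}$ be the derived category of diagrams $F_\ell\to\dots\to F_0$ of quasi-coherent sheaves. Choosing K-injective representatives, we lift $E_\ell\to\dots\to E_0$ to an object $F^0\in\widetilde{\sD}$. Evaluation at $i$ has a left adjoint $\lambda_i\colon\sD\to\widetilde{\sD}$. Here $\lambda_iY$ is the diagram with $Y$ in positions $0,\dots,i$, joined by identities, and zero elsewhere.

We construct morphisms $F^0\to F^1\to\dots\to F^n$ in $\widetilde{\sD}$ such that
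\begin{equation}\label{eq:induction}
F_i^j\in\Sigma^{s_i+j}\sR(a_i+j\rho)\qquad\text{for all }i\,.
\end{equation}
This holds for $j=0$. Given $F^j$, let $Q_i^j\to F_i^j$ be the canonical map from the coproduct of copies of $C_i^j$ indexed by $\Hom(C_i^j,F_i^j)$. Let $F^{j+1}$ be the cone of the adjoint morphism $\bigoplus_i\lambda_iQ_i^j\to F^j$. In position $i$, this morphism is
\[
\bigoplus_{i'\geq i}Q_{i'}^j\to F_i^j\,,
\]
and every morphism $C_i^j\to F_i^j$ factors through it. By \eqref{eq:nested}, Lemma~\ref{lem:approx} applies after a shift, and it gives \eqref{eq:induction} for $j+1$.

\emph{The composition vanishes.} We claim that $\Hom(Z_i,F_i^n)=0$ for $0\leq i<\ell$. If $i=2k$, then
\[
Z_i\in\Sigma^{kc}\sV_1^\perp\qquad\text{and}\qquad F_i^n\in\Sigma^{kc+d}\sR(-c\rho)\,,
\]
so Lemma~\ref{lem:vanishing}(2) applies. If $i=2k+1$, then
\[
Z_i\in\Sigma^{(k+1)c}\sV_0^\perp\qquad\text{and}\qquad F_i^n\in\Sigma^{(k+1)c+d}\sR(r+n\rho)\,,
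\]
so Lemma~\ref{lem:vanishing}(1) applies.

The composition $F^0\to F^n$ gives morphisms $f_i\colon E_i\to F_i^n$ in $\sD$ that commute with the maps of the two diagrams. One has $f_\ell=0$, because $E_\ell=0$. If $f_{i+1}=0$, then $f_i$ vanishes on $E_{i+1}$. It thus factors through $Z_i$, and is zero by the claim. Descending induction gives $f_0=0$.

It follows that $E$ is a summand of $\Sigma^{-1}\cone(f_0)$. By the octahedral axiom, the latter is an extension of the $n$ objects $\bigoplus_iQ_i^j$ for $0\leq j<n$. Each of these is a coproduct of shifts of summands of $G$. Hence $E\in\thick^n(G)$ by Section~\ref{sec:aisle}.
\end{proof}

\section{Regular schemes}

Conditions (G) and (V) can be verified along a fibration.

\begin{theorem}\label{thm:fibration}
Let $A$ be a noetherian regular ring and $f\colon X\to Y$ a morphism of projective $A$-schemes. Assume that $X$ is regular, and that the fibres of $Y\to\Spec(A)$ have dimension at most $c$, where $c\geq1$. Let $T\in\Perf(X)$ be such that the objects $T\otimes f^*\cO_Y(m)$, $m\in\BZ$, generate $\Perf(X)$, and
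\[
R^if_*(T^\vee\otimes T)=0=R^if_*(T^\vee\otimes T\otimes\omega^{-1})\qquad\text{for }i>0\,.
\]
Then $\dim(X)\leq\Rdim(\Perf(X))\leq\dim(X)+c-1$.
\end{theorem}
\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, we may assume that $X$ is connected and of finite dimension. Take $L=f^*\cO_Y(1)$, so that (G) holds. For $S$ as in (V), one has
\[
\Hom(T,\Sigma^iS(m))=H^i\bigl(Y,\mathbf{R}f_*(T^\vee\otimes S)\otimes\cO_Y(m)\bigr)\,,
\]
and $\mathbf{R}f_*(T^\vee\otimes S)$ has bounded coherent cohomology in degrees at most zero. Coherent sheaves on $Y$ have no cohomology above degree $c$; see \cite[Corollary~III.11.2]{Har77}. Together with Serre vanishing, this gives (V) for large $r$. Now apply Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The twists $\cO_X(m)$ generate $\Perf(X)$. So Theorem~\ref{thm:fibration} applies with $f=\mathrm{id}_X$ and $T=\cO_X$. For a smooth projective variety of dimension $d$, let $A$ be the ground field and $c=d$.
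\end{proof}

\begin{corollary}
Let $Y$ be as in Theorem~\ref{thm:A}, and let $X\to Y$ be the projectivization of a vector bundle of rank $q+1$. Then $\Rdim(\Perf(X))=\dim(X)$.
\end{corollary}
\begin{proof}
Let $T$ be the sum of the tautological twists $\cO(j)$ for $0\leq j\leq q$. Its twists by powers of $\cO_Y(1)$ generate $\Perf(X)$, by the relative Koszul complex. Up to a line bundle from $Y$, one has $\omega^{-1}=\cO(q+1)$. Since $\cO(j)$ has no higher direct images for $j\geq-q$, Theorem~\ref{thm:fibration} applies with $c=1$.
\end{proof}

From now on we work over an algebraically closed field.

\begin{corollary}\label{cor:surface}
Let $U$ be a smooth connected quasi-projective surface with a non-constant regular function. Then $\Rdim(\Perf(U))=2$.
\end{corollary}
\begin{proof}
The function is a dominant morphism $U\to\mathbb{A}^1$. Compactify it to a projective morphism, and resolve the singularities outside $U$. This gives a smooth connected surface $X\supseteq U$, projective over $\mathbb{A}^1$, with one-dimensional fibres. Restriction $\Perf(X)\to\Perf(U)$ is essentially surjective. The claim follows from Theorem~\ref{thm:A} and \eqref{eq:lower}.
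\end{proof}

\begin{proposition}\label{prop:blowup}
Let $p\colon P\to B$ be a $\BP^q$-bundle over a smooth projective curve, with $q\geq1$. Let $\sigma\colon X\to P$ be the blow-up of finitely many closed points lying in distinct fibres of $p$. Then $\Rdim(\Perf(X))=q+1$.
\end{proposition}
\begin{proof}
Set $f=p\sigma$. Let $H$ be the pull-back of the tautological class and $D$ the total exceptional divisor. We first show that $R^if_*\cO(uH+vD)=0$ for all $i>0$ in each of the cases
\[
\text{(a)}\quad 0\leq v\leq q\text{ and }u\geq-q\,,\qquad\qquad\text{(b)}\quad v<0\text{ and }u+v\geq-1\,.
\]
In case (a), this follows from $\mathbf{R}\sigma_*\cO(vD)=\cO_P$. In case (b), one has $u\geq0$ and $\mathbf{R}\sigma_*\cO(vD)=\mathcal{I}^{-v}$, where $\mathcal{I}$ is the ideal of the points. So it suffices that $p_*\cO_P(u)\to p_*(\cO_P(u)/\mathcal{I}^{-v})$ is surjective. This holds because each fibre contains at most one of the points, and the polynomials of degree at most $u$ in the fibre coordinates, with coefficients in $\cO_B$, realize every jet of order $-v-1\leq u$.

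Now set
\[
T=\bigoplus_{j=0}^q\cO(jH-jD)\oplus\bigoplus_{j=1}^q\cO(jH-(j-1)D)\,.
\]
The summands of $T^\vee\otimes T$ have the form $\cO(uH+vD)$ with $u\geq-q$, $v\leq q$ and $u+v\geq-1$. Hence each satisfies (a) or (b). Up to a line bundle from $B$, one has $\omega^{-1}=\cO((q+1)H-qD)$, and tensoring with it preserves these three inequalities. This proves the vanishing required in Theorem~\ref{thm:fibration}.

It remains to show that the thick subcategory $\sT$ generated by the objects $T\otimes f^*\cO_B(m)$ is all of $\Perf(X)$. We use the exact sequences
\[
0\to\cO(jH-(i+1)D)\to\cO(jH-iD)\to\cO_D(i)\to0
\]
and their twists by $f^*\cO_B(m)$. Taking $i=j-1$ shows that $\cO_D,\dots,\cO_D(q-1)$ lie in $\sT$. Descending induction on $i$ then shows that $\cO(jH)\otimes f^*\cO_B(m)\in\sT$ for $0\leq j\leq q$ and all $m$. So $\sT$ contains $\mathbf{L}\sigma^*\Perf(P)$. By Orlov's blow-up formula \cite{Orl93}, this subcategory and the summands of $\cO_D,\dots,\cO_D(q-1)$ generate $\Perf(X)$. Thus Theorem~\ref{thm:fibration} applies with $Y=B$ and $c=1$.
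\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose a linear subspace $\Lambda\subseteq\BP^n$ of codimension two that misses the given points and all lines joining two of them. The blow-up $P$ of $\BP^n$ along $\Lambda$ is a $\BP^{n-1}$-bundle over $\BP^1$, whose fibres are the hyperplanes containing $\Lambda$. By the choice of $\Lambda$, the points lie in distinct fibres. Let $X'$ be the blow-up of $P$ in these points. Then $\Rdim(\Perf(X'))=n$ by Proposition~\ref{prop:blowup}.

The variety $X'$ is also the blow-up $\tau\colon X'\to X$ along $\Lambda$. Since $\mathbf{R}\tau_*\mathbf{L}\tau^*\cong\mathrm{id}$, the functor $\mathbf{R}\tau_*\colon\Perf(X')\to\Perf(X)$ is essentially surjective. Hence $\Rdim(\Perf(X))\leq n$, and \eqref{eq:lower} gives equality.
\end{proof}

\end{document}
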